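\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of averaging for DM NLS]{A short proof of the averaging theorem for dispersion managed nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Lee showed that $H^1(\R)$ solutions of the strongly dispersion managed Schr\"odinger equation with nonlinearity $|u|^\alpha u$, $\alpha\ge2$, converge in $H^1(\R)$ to the solution of the averaged equation. We give a short, self--contained proof. By uniform continuity, the averaged solution is almost a fixed point of the oscillating Duhamel map. One contraction argument around it then gives existence and convergence together, on the whole time interval. Only one spatial derivative is used, and a change of metric extends the theorem to every $\alpha>0$.
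\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This note concerns the Cauchy problem
\begin{equation}\label{eq:u}
\begin{cases}
 i\partial_t u+\Bigl(\dav+\frac1\veps d_0\bigl(\frac t\veps\bigr)\Bigr)\partial_x^2u+|u|^\alpha u=0,\\
 u(x,0)=\vphi(x),
\end{cases}
\end{equation}
for a complex--valued function $u$ of $x,t\in\R$. Here $\alpha>0$, $\dav\in\R$, the parameter $\veps>0$ is small, and $d_0$ is the $2$-periodic function equal to $1$ on $[0,1)$ and to $-1$ on $[1,2)$. The equation models a pulse in an optical fiber made of short pieces whose dispersions are large and of alternating sign. The review \cite{TBF} describes the physics.

Write $T_t=e^{it\partial_x^2}$ and $D(\tau)=\int_0^\tau d_0(\sigma)\,d\sigma$, so that $D$ is continuous and $2$-periodic. The substitution $u=T_{D(t/\veps)}v$ removes the large coefficient from \eqref{eq:u} and leaves
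\begin{equation}\label{eq:osc}
 i\partial_tv+\dav\partial_x^2v+Q(t/\veps,v)=0,\qquad v(0)=\vphi,
\end{equation}
where
\[
 Q(\tau,f):=T_{D(\tau)}^{-1}\Bigl(|T_{D(\tau)}f|^\alpha\,T_{D(\tau)}f\Bigr).
\]
The averaged equation of Gabitov and Turitsyn \cite{GT} is
\begin{equation}\label{eq:av}
 i\partial_tv+\dav\partial_x^2v+\la Q\ra(v)=0,\qquad v(0)=\vphi,
\end{equation}
in which $Q$ has been replaced by its mean
\[
 \la Q\ra(f):=\frac12\int_0^2Q(\tau,f)\,d\tau=\int_0^1T_r^{-1}\bigl(|T_rf|^\alpha T_rf\bigr)\,dr .
\]
Its well--posedness theory is developed in \cite{CHL}.

The passage from \eqref{eq:osc} to \eqref{eq:av} was justified for $\alpha=2$ by Zharnitsky, Grenier, Jones and Turitsyn \cite{ZGJT}, for regular data and with a loss of three derivatives. Choi, Kang and Lee \cite{CKL} obtained convergence in $H^1(\R)$ for data in $H^1(\R)$, again for $\alpha=2$, and Choi and Lee \cite{CL} did so for all $\alpha\ge2$. The papers \cite{ASS,CMV,Mu} treat a different regime, in which $d_0(t/\veps)$ is not multiplied by $1/\veps$.

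We give a simpler proof of the theorem of Choi and Lee \cite[Theorem 1.1]{CL}, which is the case $\alpha\ge2$ of the following statement.

\begin{theorem}\label{thm:main}
Let $\dav\in\R$, $\alpha>0$ and $\vphi\in H^1(\R)$. Suppose that $v$ solves \eqref{eq:av} on its maximal interval $(-T_-,T_+)$, and fix $0<M<\min\{T_-,T_+\}$. For all sufficiently small $\veps>0$, the maximal solution $v_\veps$ of \eqref{eq:osc} is defined on $[-M,M]$, and
\[
 \lim_{\veps\to0}\|v_\veps-v\|_{L^\infty([-M,M],H^1(\R))}=0 .
\]
\end{theorem}

Since $T_t$ preserves the $H^1$ norm, this translates back to the original unknown $u_\veps=T_{D(t/\veps)}v_\veps$.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, the maximal solution $u_\veps$ of \eqref{eq:u} is defined on $[-M,M]$ for all sufficiently small $\veps>0$, and
\[
 \lim_{\veps\to0}\ \sup_{|t|\le M}\|u_\veps(t)-T_{D(t/\veps)}v(t)\|_{H^1}=0 .
\]
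\end{corollary}

The proof in \cite{CL}, which draws on \cite{FMS}, has two parts. The first shows that an oscillatory integral along $v$ tends to zero. This is done by approximating $v$ with differentiable Schwartz--valued functions and integrating by parts in time. The time derivative produces two spatial derivatives, so the nonlinearity has to be estimated in $H^3(\R)$, and this is where $\alpha\ge2$ enters. The second part combines a local existence theory uniform in $\veps$, Gronwall's inequality, and an iteration over short time intervals.

We start from the same integral and replace both parts. For the first, we freeze the slow time on each period, in the linear propagator as well as in $v$. Nothing is differentiated, so neither the approximation nor the $H^3$ estimates are needed. For the second, we construct $v_\veps$ on all of $[-M,M]$ at once, as a fixed point in a ball centered at $v$. The radius of the ball tends to zero, so convergence is part of the construction. No local theory, blow--up criterion or continuation argument is used.

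\begin{remark}
\begin{enumerate}[(i)]
\item Both tools are classical for ordinary differential equations. Freezing the slow variable belongs to the Krylov--Bogolyubov method \cite{BM}. See \cite{Ar} and \cite[Section 4]{JKW} for modern accounts of averaging by comparison of integrals, and \cite{HKM} for partial differential equations. The exponential weight that gives a contraction on a long interval is due to Bielecki \cite{Bi}. The contribution of this note is to show that these tools suffice for \eqref{eq:osc} directly in $H^1(\R)$.
\item The range $0<\alpha<2$ is mentioned in \cite[Remark 1.3]{CL} for data in $H^3(\R)$. Theorem \ref{thm:main} covers it for data in $H^1(\R)$.
\item The proof uses only the continuity and periodicity of $D$. It therefore applies to every real, locally integrable, $2$-periodic $d_0$ of mean zero, with $\la Q\ra$ defined as the mean of $Q$ over a period.
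\item If $v$ is global, then any $M$ is allowed. How small $\veps$ must be depends on $M$, so the theorem makes no assertion of global existence for a fixed $\veps$.
\end{enumerate}
\end{remark}

Section \ref{sec:prelim} fixes the notation and contains the difference estimates for $Q$. Theorem \ref{thm:main} is proved in Section \ref{sec:averaging}, first for $\alpha\ge1$, which includes the theorem of Choi and Lee, and then for $0<\alpha<1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary Results}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We abbreviate $L^p(\R)$ and $H^1(\R)$ to $L^p$ and $H^1$, and take $\|f\|_{H^1}^2=\|f\|_{L^2}^2+\|f'\|_{L^2}^2$. Recall the elementary inequality
\begin{equation}\label{eq:sobolev}
 \|f\|_{L^\infty}^2\le\|f\|_{L^2}\|f'\|_{L^2}\le\|f\|_{H^1}^2 .
\end{equation}
For a compact interval $I$, the space $\calC(I,H^1)$ of continuous functions carries the supremum norm. The operators $T_t$ form a strongly continuous unitary group on $L^2$ and on $H^1$, and so do the operators $S(t):=e^{it\dav\partial_x^2}$.

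As usual, a solution of \eqref{eq:osc} on an interval containing $0$ is a continuous $H^1$--valued function that is a fixed point of the Duhamel map
\begin{equation}\label{eq:duhamel}
 (\Phi_\veps w)(t):=S(t)\vphi+i\int_0^tS(t-s)\,Q\bigl(s/\veps,w(s)\bigr)\,ds .
\end{equation}
Solutions of \eqref{eq:av} are defined in the same way, with $\la Q\ra$ in place of $Q(s/\veps,\cdot)$.

The following estimates are standard; compare \cite[Lemma 3.1]{CL}. When $\alpha\ge1$, only the first of them will be used.

\begin{lemma}\label{lem:Q}
Let $\alpha>0$. For each $R>0$ there is $L>0$ such that
\begin{align}
 \|Q(\tau,f)-Q(\tau,g)\|_{H^1}&\le L\|f-g\|_{H^1} &&\text{if }\alpha\ge1,\label{eq:lip}\\
 \|Q(\tau,f)-Q(\tau,g)\|_{H^1}&\le L\bigl(\|f-g\|_{H^1}+\|f-g\|_{L^2}^{\alpha/2}\bigr) &&\text{if }\alpha<1,\label{eq:holder}\\
 \|Q(\tau,f)-Q(\tau,g)\|_{L^2}&\le L\|f-g\|_{L^2},\label{eq:L2}
\end{align}
whenever $\tau\in\R$ and $\|f\|_{H^1},\|g\|_{H^1}\le R$. Moreover, $Q:\R\times H^1\to H^1$ is continuous.
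\end{lemma}

\begin{proof}
By unitarity, it suffices to prove the estimates with $N(z)=|z|^\alpha z$ in place of $Q(\tau,\cdot)$. As a map of $\C=\R^2$, $N$ is of class $\calC^1$ and vanishes at $0$. Its differential $N'$ is homogeneous of degree $\alpha$ and smooth away from $0$. Hence, on the disc $|z|\le R$, $N'$ is bounded and H\"older continuous with exponent $\min\{\alpha,1\}$. By \eqref{eq:sobolev}, $f$ and $g$ take their values in this disc. Thus, with $C=C(\alpha,R)$, we have $|N(f)-N(g)|\le C|f-g|$ and
\begin{align*}
 \bigl|\partial_x\bigl(N(f)-N(g)\bigr)\bigr|
 &=\bigl|N'(f)(f'-g')+\bigl(N'(f)-N'(g)\bigr)g'\bigr|\\
 &\le C|f'-g'|+C\|f-g\|_{L^\infty}^{\min\{\alpha,1\}}|g'|
\end{align*}
almost everywhere. Take $L^2$ norms, and use \eqref{eq:sobolev} to bound $\|f-g\|_{L^\infty}$ by $\|f-g\|_{H^1}$ if $\alpha\ge1$, and by $(2R\|f-g\|_{L^2})^{1/2}$ if $\alpha<1$. This gives the three estimates. In particular, $N$ maps $H^1$ continuously into itself. Since the maps $(\tau,f)\mapsto T_{\pm D(\tau)}f$ are continuous, so is $Q$.
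\end{proof}

It follows that $\Phi_\veps$ maps $\calC(I,H^1)$ into itself for every compact interval $I$ containing $0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Averaging Theorem}\label{sec:averaging}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The oscillation is handled by a vector--valued form of Fej\'er's classical lemma on rapidly oscillating periodic functions.

\begin{lemma}\label{lem:osc}
Let $G:[-M,M]\times\R\to H^1$ be continuous, and suppose that $G(s,\cdot)$ is $2$-periodic with mean zero for each $s$. Then
\[
 \lim_{\veps\to0}\ \sup_{|t|\le M}\left\|\int_0^tG(s,s/\veps)\,ds\right\|_{H^1}=0 .
\]
\end{lemma}

\begin{proof}
By periodicity and compactness, $G$ is bounded and uniformly continuous. Hence
\[
 \omega_\veps:=\sup\bigl\{\|G(s,\tau)-G(a,\tau)\|_{H^1}:\ |s-a|\le2\veps,\ \tau\in\R\bigr\}\to0
\]
as $\veps\to0$. On an interval $[a,a+2\veps]\subset[-M,M]$, the frozen function $s\mapsto G(a,s/\veps)$ has integral zero, so
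\[
 \left\|\int_a^{a+2\veps}G(s,s/\veps)\,ds\right\|_{H^1}
 =\left\|\int_a^{a+2\veps}\bigl[G(s,s/\veps)-G(a,s/\veps)\bigr]ds\right\|_{H^1}
 \le2\veps\,\omega_\veps .
\]
The interval between $0$ and $t$ splits into at most $M/(2\veps)$ such intervals and a remainder of length less than $2\veps$. The supremum in the lemma is therefore at most $M\omega_\veps+2\veps\sup\|G\|_{H^1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\alpha\ge1$]
Let $I=[-M,M]$. The function
\[
 G(s,\tau)=S(-s)\bigl[Q(\tau,v(s))-\la Q\ra(v(s))\bigr]
\]
is continuous on $I\times\R$ by Lemma \ref{lem:Q}, and it is $2$-periodic with mean zero in $\tau$. Since $v$ solves \eqref{eq:av},
\[
 (\Phi_\veps v)(t)-v(t)=iS(t)\int_0^tG(s,s/\veps)\,ds .
\]
Lemma \ref{lem:osc} thus shows that $v$ is almost a fixed point of $\Phi_\veps$:
\begin{equation}\label{eq:defect}
 \|\Phi_\veps v-v\|_{\calC(I,H^1)}\to0\qquad\text{as }\veps\to0 .
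\end{equation}

Let $R=1+\|v\|_{\calC(I,H^1)}$, take $L$ from Lemma \ref{lem:Q}, and put $\lambda=2L$. Equip $\calC(I,H^1)$ with the complete metric
\[
 \rho(w,z)=\sup_{t\in I}e^{-\lambda|t|}\|w(t)-z(t)\|_{H^1},
\]
which does not depend on $\veps$. If $w$ and $z$ have norm at most $R$ in $\calC(I,H^1)$, then \eqref{eq:lip} gives
\[
 \|(\Phi_\veps w-\Phi_\veps z)(t)\|_{H^1}\le L\,\rho(w,z)\int_0^{|t|}e^{\lambda s}\,ds\le\frac L\lambda\,e^{\lambda|t|}\rho(w,z),
\]
and so, for every $\veps>0$,
\begin{equation}\label{eq:contraction}
 \rho(\Phi_\veps w,\Phi_\veps z)\le\tfrac12\,\rho(w,z).
\end{equation}
The same computation works on any compact interval containing $0$ and for any $R$. In particular, two solutions of \eqref{eq:osc} agree wherever both are defined.

Now set
\[
 r_\veps=2\rho(\Phi_\veps v,v),\qquad
 B_\veps=\{w\in\calC(I,H^1):\ \rho(w,v)\le r_\veps\}.
\]
Then $r_\veps\to0$ by \eqref{eq:defect}, and
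\begin{equation}\label{eq:ball}
 \|w-v\|_{\calC(I,H^1)}\le e^{\lambda M}r_\veps\qquad\text{for all }w\in B_\veps .
\end{equation}
Let $\veps$ be so small that $e^{\lambda M}r_\veps\le1$. The elements of $B_\veps$ then have norm at most $R$, so \eqref{eq:contraction} holds on $B_\veps$. Moreover, for $w\in B_\veps$,
\[
 \rho(\Phi_\veps w,v)\le\rho(\Phi_\veps w,\Phi_\veps v)+\rho(\Phi_\veps v,v)\le\tfrac12r_\veps+\tfrac12r_\veps=r_\veps .
\]
Hence $\Phi_\veps$ is a contraction of the closed ball $B_\veps$ into itself, and it has a fixed point there. This fixed point solves \eqref{eq:osc} on $I$, so by uniqueness it is the restriction to $I$ of the maximal solution $v_\veps$. Finally, \eqref{eq:ball} gives $\|v_\veps-v\|_{\calC(I,H^1)}\le e^{\lambda M}r_\veps\to0$.
\end{proof}

The theorem of Choi and Lee is now proved. For the remaining powers we lack \eqref{eq:lip}. The usual remedy, due to Kato \cite{Ka}, is to contract in a distance involving no derivatives. We use a variant that retains control of the $H^1$ norm, adding a power of the $L^2$ distance to $\rho$.

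\begin{proof}[Proof of Theorem \ref{thm:main} for $0<\alpha<1$]
The proof of \eqref{eq:defect} used only the continuity of $Q$, so it remains valid. Choose $R$ and $L$ as before, let $\beta=\alpha/2$, and take $\lambda$ so large that $L/\lambda+(L/\lambda)^\beta\le1/2$. For $X=L^2$ or $X=H^1$, write $[w]_X=\sup_{t\in I}e^{-\lambda|t|}\|w(t)\|_X$, and redefine
\[
 \rho(w,z)=[w-z]_{H^1}+[w-z]_{L^2}^\beta .
\]
This is a metric on $\calC(I,H^1)$ because $0<\beta<1$. The bounds
\[
 [w-z]_{H^1}\le\rho(w,z)\le[w-z]_{H^1}+[w-z]_{H^1}^\beta
\]
show that it is complete, that $r_\veps=2\rho(\Phi_\veps v,v)\to0$, and that \eqref{eq:ball} still holds.

Let $w$ and $z$ have norm at most $R$. Integrating \eqref{eq:holder} and \eqref{eq:L2} in time as above, and using $e^{\beta\lambda|s|}\le e^{\lambda|s|}$ for the first, we obtain
\[
 [\Phi_\veps w-\Phi_\veps z]_{H^1}\le\frac L\lambda\,\rho(w,z),\qquad
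 [\Phi_\veps w-\Phi_\veps z]_{L^2}\le\frac L\lambda\,[w-z]_{L^2}.
\]
Raise the second inequality to the power $\beta$ and add it to the first. By the choice of $\lambda$, this yields \eqref{eq:contraction}. The argument following \eqref{eq:contraction} now applies without change.
\end{proof}

\end{document}
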